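\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\D}{\operatorname{D}^{\mathrm{b}}}
\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ov}{\overline}

\title{Derived Categories of Iterated Barycentric Blow-ups}
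\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sanchez constructed full strongly exceptional collections of line bundles on the permutahedral, stellahedral and type $B_n$ permutahedral varieties. Each of these is a single barycentric blow-up of a product of projective spaces. We construct such a collection on every variety built from a point by any number of projective bundles and at most two barycentric blow-ups. The varieties need not be toric.

As applications we treat the nested permutahedral, polystellahedral and multipermutahedral varieties, the wonderful varieties of generic hyperplane arrangements, and the first two barycentric subdivisions of every generalized Bott tower.

The number two is optimal in every dimension $n\geq 2$. Moreover, the $k$th barycentric subdivision of $(\PP^1)^n$ has a full strongly exceptional collection of line bundles invariant under signed permutations if and only if $k\leq 2$.
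\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety. A sequence of line bundles $L_1,\dots,L_\ell$ is a \textbf{full strongly exceptional collection} if it generates $\D(X)$, there are no nonzero maps $L_i\to L_j$ for $i>j$, and $\Ext^p(L_i,L_j)=0$ for all $i,j$ and all $p>0$. The sum of the $L_i$ is then a tilting bundle, and $\D(X)$ is the derived category of a quiver with relations.

King \cite{King} conjectured that every smooth complete toric variety has such a collection. Counterexamples were given by Hille and Perling \cite{HP06}, by Micha\l{}ek \cite{Mic} and by Efimov \cite{Ef}. The property is easily destroyed by blowing up: Micha\l{}ek's example is $\PP^n$ blown up at two points, for large $n$. In dimension two the situation is understood. Hille and Perling \cite{HP11} proved that a toric surface other than $\PP^2$ satisfies King's conjecture exactly when it arises from a Hirzebruch surface by at most two rounds of blow-ups.

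In higher dimension, Sanchez \cite{San} proved King's conjecture for the permutahedral, stellahedral and type $B_n$ permutahedral varieties, using line bundles indexed by Schubert matroids and Schubert delta matroids. In this paper we prove one theorem that contains both these three families and all the toric surfaces of Hille and Perling.

\subsection{Barycentric Blow-ups}

We work over an algebraically closed field $\Bbbk$. A \textbf{pair} $(X,D)$ is a smooth connected projective variety together with a finite family $D=(D_i)_{i\in V}$ of nonempty smooth divisors meeting transversally. Put $Z_\sigma=\bigcap_{i\in\sigma}D_i$, and let $\Delta$ be the simplicial complex of those $\sigma\subseteq V$ with $Z_\sigma\neq\emptyset$. A toric variety is regarded as a pair through its toric boundary unless another $D$ is specified. We use two operations on pairs.

\begin{definition}
A \textbf{projective bundle step} replaces $X$ by the projectivization $p\colon X'\to X$ of a vector bundle of rank $r+1\geq2$. The new divisors are the $p^{-1}(D_i)$ together with any finite set of hyperplane subbundles that are in linearly general position on every fiber.
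\end{definition}

\begin{definition}
A subcomplex $K\subseteq\Delta$ containing all vertices is \textbf{admissible} if
\[S,T\in K,\quad S\cap T\neq\emptyset,\quad S\cup T\in\Delta\qquad\Longrightarrow\qquad S\cup T\in K.\]
The \textbf{barycentric blow-up} $\pi\colon X_K\to X$ blows up the strict transforms of the $Z_S$ with $S\in K$ and $|S|\geq2$, in order of decreasing $|S|$. The new divisors are the exceptional divisors $E_S$ and the strict transforms $E_{\{i\}}$ of the $D_i$.
\end{definition}

For a toric pair, the choice $K=\Delta$ is barycentric subdivision of the fan. It turns $\PP^{n-1}$ into the permutahedral variety $\Perm_n$, and $(\PP^1)^n$ into the type $B_n$ permutahedral variety. Marking only one point on each factor of $(\PP^1)^n$ gives the stellahedral variety.

We say that a smooth projective toric variety with character lattice $M$ and primitive ray generators $u_i$ is \textbf{of Bondal type} (compare \cite{Bon}) if all the line bundles
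\[L_\theta=\cO\Big(\sum_i\lceil\langle\theta,u_i\rangle\rceil D_i\Big),\qquad\theta\in M_\QQ,\]
are nef.

\begin{maintheorem}\label{thmA}
Let $(X,D)$ be obtained from a point by any number of projective bundle steps and at most two barycentric blow-ups, in any order. Then $\D(X)$ has a full strongly exceptional collection of line bundles.

The same holds if one starts from a toric variety of Bondal type and uses at most one barycentric blow-up.
\end{maintheorem}

After a common twist, the line bundles can be taken to be nef. Besides the three families of \cite{San}, the theorem applies to the following varieties.
\begin{enumerate}
\item The \emph{nested permutahedral variety}, whose fan is the barycentric subdivision of the braid fan \cite{CL}, and its stellahedral and type $B_n$ analogues.
\item The first and second barycentric subdivisions of every generalized Bott tower, that is, of every iterated projectivization of sums of line bundles.
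\item The \emph{polystellahedral varieties} \cite{EL}. Here $X=\prod\PP^{n_a}$ with one hyperplane in each factor, and $K=\Delta$.
\item The \emph{multipermutahedral varieties} $\ov{\mathcal L}{}^r_n$ \cite[Theorem 3.7]{CDLR}. Here $X=(\PP^1)^n$ with the $r$th roots of unity marked in each factor, and $K=\Delta$.
\item The maximal wonderful model of any generic hyperplane arrangement in $\PP^n$.
\item Every barycentric blow-up of the varieties in (3), (4) and (5).
\end{enumerate}
On a surface, every set of edges of $\Delta$ defines an admissible subcomplex. Thus Theorem \ref{thmA} also covers every toric surface for which King's conjecture is true.

\subsection{Invariances of the Collections}

Over a product of projective spaces the construction involves no choices. The collections are written out in Section \ref{sec:products}.

\begin{maintheorem}\label{thmB}
Let $X$ be a product of projective spaces, with hyperplanes in general position marked in each factor. Let $X''\to X'\to X$ be two barycentric blow-ups. Then $X'$ and $X''$ have full strongly exceptional collections of line bundles that are invariant under every automorphism of $X$ preserving $D$ and the chosen subcomplexes. The collection on $X'$ contains $\cO_{X'}$ and consists of globally generated bundles.
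\end{maintheorem}

We also show that Sanchez's collection on $\Perm_n$ extends to an $S_2\times S_n$-invariant collection on the nested permutahedral variety (Proposition \ref{prop:cremona}).

\subsection{Optimality}

\begin{maintheorem}\label{thmC}
Let $\Bbbk=\mathbb C$ and $n\geq2$.
\begin{enumerate}
\item There is a toric $n$-fold, obtained from a point by projective bundle steps and three barycentric blow-ups, that has no full strongly exceptional collection of line bundles.
\item The $k$th barycentric subdivision of $(\PP^1)^n$ has a full strongly exceptional collection of line bundles invariant under the Weyl group of type $B_n$ if and only if $k\leq2$.
\end{enumerate}
\end{maintheorem}

\subsection{Method and Related Work}

We attach a set of line bundles to each stratum of $(X,D)$, and ask that higher cohomology still vanish after subtracting divisors that contain the stratum. This can be required of the source of a morphism, of its target, or of both. A projective bundle step preserves both conditions, while a barycentric blow-up uses one of them and passes on the other. The proof of the last statement reduces to the contractibility of certain subposets of a Boolean lattice.

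Several ingredients come from earlier work. Twisting by exceptional divisors with opposite signs in the two rounds is the mechanism of Hille and Perling on surfaces \cite{HP11}. The use of Schubert matroids is due to Sanchez. We quote his fullness theorem for $\Perm_n$, and the first case of Lemma \ref{lem:poset} is a variant of his exceptionality theorem. Our induction on supports is close to the cuspidal decomposition of Castravet and Tevelev \cite{CT}. Compatible tilting objects on strata were used for Geigle--Lenzing orders by Lerner and Oppermann \cite{LO}, and the ample twist in Proposition \ref{prop:bundle} follows Costa and Mir\'o-Roig \cite{CMR}.

Hara \cite{Hara} obtained collections of line bundles after blowing up one toric stratum of codimension at most three in a toric variety of Picard rank two. Bakhtary \cite{Bak} showed that a smooth blow-up has a tilting bundle whenever the base and the center do. Those tilting bundles are not sums of line bundles in general.

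\section{Geometric Notation and Background}

For $m\in\ZZ^V$ and $S\subseteq V$ we write $m(S)=\sum_{i\in S}m_i$ and $D_m=\sum_i m_iD_i$. We write $e_S$ for the indicator vector of $S$, and $D_S=\sum_{i\in S}D_i$. Topological statements about a poset refer to its order complex.

\subsection{Toric Geometry}

On a smooth toric variety, the weight spaces of cohomology are given by \cite[Theorem 9.1.3]{CLS}, whose proof works over any field:
\begin{equation}\label{eq:coh}
H^p\Big(X,\cO\big(\textstyle\sum a_iD_i\big)\Big)_m\cong\widetilde H^{p-1}(\Gamma_m;\Bbbk).
\end{equation}
Here $\Gamma_m$ is the subcomplex of the simplicial complex of the fan induced on the rays with $\langle m,u_i\rangle<-a_i$. In particular, higher cohomology vanishes if each $\Gamma_m$ is empty or contractible.

The \textbf{open star} $U_\tau$ of a cone $\tau$ is the union of the affine charts of the cones containing $\tau$. It is a vector bundle over the orbit closure $Z_\tau$. Hence every line bundle on $U_\tau$ is the pullback of its restriction to $Z_\tau$.

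\subsection{Generators of Derived Categories}

A set $\cF$ of line bundles on a variety \textbf{generates} if its right orthogonal in the derived category of quasi-coherent sheaves is zero. A full exceptional collection generates. Generation is preserved by pullback along affine morphisms and by external tensor products \cite[\S3]{BVdB}.

We say that $\cF$ \textbf{detects} a closed subset $Z\subseteq X$ if the following holds: whenever $C\in\D(X)$ is set-theoretically supported on $Z$ and $\RHom(L,C)=0$ for all $L\in\cF$, we have $C=0$. This is the case if $\cF$ generates on some open neighborhood of $Z$.

\begin{lemma}\label{lem:order}
Let $X$ be smooth, connected and projective. If a finite set $\cF\subseteq\operatorname{Pic}X$ has no higher Ext groups between its members and detects $X$, then it can be ordered to form a full strongly exceptional collection.
\end{lemma}

\begin{proof}
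The existence of a nonzero map is a partial order on $\operatorname{Pic}X$. Any linear extension makes $\cF$ strongly exceptional. The subcategory it generates is then admissible and has zero orthogonal.
\end{proof}

\subsection{The Local Structure of a Barycentric Blow-up}

Fix a pair $(X,D)$ and an admissible $K$. For $\sigma\in\Delta$, the maximal members of $K$ contained in $\sigma$ partition $\sigma$. We call them the \textbf{blocks} of $\sigma$. Any member of $K$ meets at most one block of $\sigma$, since its intersection with $\sigma$ lies in $K$.

For a finite set $B$, let $Y_B\to\Aff^B$ be the toric variety whose cones are spanned by the $e_S$, with $S$ running over a chain of nonempty subsets of $B$. The divisor of the ray $e_B$ is the permutahedral variety $\Perm_B$, and $Y_B$ is the open star of this ray.

Let $x\in X$ and $\sigma=\{i: x\in D_i\}$. On a small affine neighborhood $U$ of $x$, local equations of the $D_i$ give a smooth morphism $U\to\Aff^\sigma$. Blowing up commutes with flat base change, so
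\begin{equation}\label{eq:local}
\pi^{-1}(U)=U\times_{\Aff^\sigma}\prod_{B\text{ a block of }\sigma}Y_B .
\end{equation}
The divisor $E_S$ corresponds to the ray $e_S$ if $S\subseteq\sigma$, and misses $\pi^{-1}(U)$ otherwise.

Thus $(X_K,E)$ is a pair, and its faces are the \textbf{nested sets}. These are the sets $\tau\subseteq K\setminus\{\emptyset\}$ whose union $\ov\tau$ lies in $\Delta$, and in which $S$ and $T$ are comparable whenever $S\cup T\in K$. A nested set consists of one chain in each block of $\ov\tau$.

\subsection{Schubert Matroids}

\begin{definition}
A \textbf{Schubert datum} $\mu$ is a nested set, possibly empty, together with the following integers. For each of its chains $\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_l$ we are given $0=r_0,r_1,\dots,r_l$ with
\begin{equation}\label{eq:FY}
0<r_j-r_{j-1}<|F_j\setminus F_{j-1}|\qquad(1\leq j\leq l).
\end{equation}
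Its \textbf{support} $\ov\mu\in\Delta$ is the union of the nested set. For $S\subseteq V$ put
\[z_\mu(S)=\sum_{\text{chains of }\mu}\ \max_{0\leq j\leq l}\big(r_j-|F_j\setminus S|\big),
\qquad\text{and let}\qquad
\cI_\mu=\cO_{X_K}\Big(-\sum_{\emptyset\ne S\in K}z_\mu(S)E_S\Big).\]
\end{definition}

The inequalities \eqref{eq:FY} are those of the Feichtner--Yuzvinsky monomial basis \cite{FY}. They imply that $z_\mu$ vanishes on the empty set and on singletons.

The same definitions apply on $Y_B$, where a Schubert datum has at most one chain. Consider the transversal matroid on $B$ presented by $r_j-r_{j-1}$ copies of each $F_j$. By Hall's theorem, $z_\mu(S)$ is the minimum of $|A\cap S|$ over its bases $A$. So $\cI_\mu$ restricts on $\Perm_B$ to the line bundle of the base polytope. The matroids that arise are exactly the coloopless Schubert matroids on $B$, and their polytopes are translates of those of the loopless ones. We use the following part of \cite[Theorem D]{San}.

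\begin{theorem}[Sanchez]\label{thm:sanchez}
The restrictions of the $\cI_\mu$ to $\Perm_B$ generate.
\end{theorem}

\section{Schubert Line Bundles on a Barycentric Blow-up}

\subsection{Homotopy Theory of Subposets of a Boolean Lattice}

Let $B$ be a finite set. A function $w\colon2^B\to\ZZ$ is \textbf{unit-increasing} if $w(S\cup i)-w(S)\in\{0,1\}$ for all $S$ and $i$. A \textbf{chain function} is a function
\[z(S)=\max_{0\le j\le l}\big(r_j-|F_j\setminus S|\big),\]
where $F_0\subseteq\dots\subseteq F_l\subseteq B$ and the $r_j$ are arbitrary integers. Chain functions are unit-increasing. A set $S$ is \textbf{tight} for $w$ if
\begin{itemize}
\item $w(S\cup i)=w(S)$ for every $i\notin S$, and
\item for every $i\in S$, either $w(S\setminus i)=w(S)-1$ or the function $w$ does not depend on $i$.
\end{itemize}
All three notions are preserved by restriction to an interval $[A,A']\cong2^{A'\setminus A}$.

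\begin{lemma}\label{lem:poset}
Let $z$ be a chain function, let $w$ be unit-increasing, and let $m\in\ZZ^B$. Let $\gamma\subseteq 2^B$ be a chain of sets that are tight for $w$, with indicator function $\mathbf 1_\gamma$. Then the poset
\[P=\{S\subseteq B:\ z(S)-w(S)+\mathbf 1_\gamma(S)>m(S)\}\]
is empty or contractible.
\end{lemma}

\begin{proof}
Put $h=z-w-m$. We use induction on $|\gamma|$.

\emph{The case $\gamma=\emptyset$.} If $m_i<0$, then $h(S\cup i)\geq h(S)$ for all $S$. So $S\mapsto S\cup i$ is a deformation retraction of $P$ onto $P\cap[\{i\},B]$. If $m_i>0$, then $S\mapsto S\setminus i$ likewise retracts $P$ onto $P\cap[\emptyset,B\setminus i]$. Passing to these intervals, we may assume $m=0$.

Now $P$ is the union of the sets $P_j=\{S: r_j-|F_j\setminus S|>w(S)\}$. Each $P_j$ is stable under adding elements of $F_j$ and under deleting elements outside $F_j$. So $P_j$ contains $F_j$ if it is nonempty. If $P\neq\emptyset$, choose $j$ minimal with $P_j\neq\emptyset$. Then $S\cup F_j\in P$ for every $S\in P$, and the inclusions $S\subseteq S\cup F_j\supseteq F_j$ contract $P$.

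\emph{The case $\gamma=\{S\}$.} Let $A$ be the set of $i\in S$ on which $w$ does not depend. The function $T\mapsto w(T)+|T\cap A|$ is unit-increasing. It rises by $1$ along each cover relation ending at $S$, and by $0$ along each one starting at $S$. Hence
\[w'(T)=w(T)+|T\cap A|-\mathbf 1_\gamma(T)\]
is still unit-increasing. Apply the first case to $z$, $w'$ and $m-e_A$.

\emph{The case $|\gamma|\geq2$.} Removing from $\gamma$ a set with $h(S)\neq0$ does not change $P$. So we may assume $h=0$ on $\gamma$, and then $\gamma\subseteq P$. Let $S$ be the smallest member of $\gamma$. The poset $P\setminus\{S\}$ is the one attached to $\gamma\setminus\{S\}$. The poset $P_{>S}$ is the one attached to $\gamma\setminus\{S\}$ on the interval $[S,B]$. Both are nonempty, hence contractible by induction. Since $P_{>S}$ is contractible, so is the link of $S$ in $P$. Therefore $P\simeq P\setminus\{S\}$.
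\end{proof}

\subsection{Calculation of Direct Images}

\begin{definition}
A Schubert datum $\mu$ is \textbf{adapted} to a nested set $\tau$ if $\ov\mu\cup\ov\tau\in\Delta$ and, for each $S\in\tau$, the set $S\cap\ov\mu$ is empty or belongs to the nested set of $\mu$.
\end{definition}

Every Schubert datum is adapted to $\tau=\emptyset$.

\begin{lemma}\label{lem:tight}
Let $\mu$ be adapted to $\tau$ and let $S\in\tau$. Then $S$ is tight for $z_\mu$, and $z_\mu(S\setminus i)=z_\mu(S)-1$ for all $i\in S\cap\ov\mu$.
\end{lemma}

\begin{proof}
Consider one chain of $\mu$. We have $S\cap F_l=F_j$ for some $0\leq j\leq l$. At $S$, the $j$th term of the maximum equals $r_j$, and by \eqref{eq:FY} every other term is at most $r_j-1$. Adding an element to $S$ fixes the $j$th term and raises the others by at most one. Deleting an element of $F_j$ lowers the $j$th term by one and raises none. Finally, $z_\mu$ does not depend on elements outside $\ov\mu$.
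\end{proof}

\begin{proposition}\label{prop:push}
Let $\mu$ be adapted to $\tau$, let $\gamma\subseteq\tau$, and let $\nu$ be any Schubert datum. Put $\mathcal G=\cI_\nu\otimes\cI_\mu^{-1}\big(-\sum_{S\in\gamma}E_S\big)$. Then $R^p\pi_*\mathcal G=0$ for $p>0$. Moreover, $\pi_*\mathcal G$ has a finite left resolution by direct sums of line bundles
\[\cO_X(-D_{A'}-D_A),\qquad A'\subseteq\ov\nu,\quad A\subseteq\ov\tau\setminus\ov\mu .\]
\end{proposition}

\begin{proof}
We have $\mathcal G=\cO(-\sum f(S)E_S)$, where $f=z_\nu-z_\mu+\mathbf 1_\gamma$ and $f(\emptyset)=0$. We work in a chart \eqref{eq:local}.

A block $B$ of $\sigma$ meets at most one block of $\ov\nu$, so $z_\nu$ restricts to a chain function on $2^B$. The function $z_\mu$ is unit-increasing, and $\gamma\cap2^B$ is a chain of tight sets by Lemma \ref{lem:tight}. By \eqref{eq:coh} and Lemma \ref{lem:poset}, the line bundle defined by $f$ on $Y_B$ has no higher cohomology. The K\"unneth formula and flat base change give $R^p\pi_*\mathcal G=0$ for $p>0$. They also show that $\pi_*\mathcal G$ is generated over $U$ by the monomials in the local equations whose exponents $m\in\ZZ^\sigma$ satisfy
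\begin{equation}\label{eq:mon}
m(S)\geq f(S)\qquad\text{for all }S\in K,\ S\subseteq\sigma .
\end{equation}
Such an $m$ is nonnegative, because $f(\{i\})\geq0$.

Put $b=e_{\ov\nu}+e_{\ov\tau\setminus\ov\mu}$. We claim that $f(S)-f(S\setminus i)\leq b_i$ for $i\in S$. The term $z_\nu$ contributes at most $1$, and contributes $0$ unless $i\in\ov\nu$. The term $-z_\mu+\mathbf 1_\gamma$ contributes at most $1$. By Lemma \ref{lem:tight}, it contributes at most $0$ unless $S\in\gamma$ and $i\notin\ov\mu$. This proves the claim.

Let $m$ satisfy \eqref{eq:mon}, and put $R=\{i\in\sigma: m_i<b_i\}$. Define $m'\in\ZZ^V$ to equal $m$ on $R$ and $b$ elsewhere. Then $0\leq m'\leq b$ and $m'|_\sigma\leq m$. For every $S\in K$, the claim gives
\[m'(S)\geq f(S\cap R)+b(S\setminus R)\geq f(S).\]
It follows that, globally on $X$,
\[\pi_*\mathcal G=\sum_{m'}\cO_X(-D_{m'})\subseteq\cO_X,\]
where $m'$ runs over the vectors with $0\leq m'\leq b$ and $m'(S)\geq f(S)$ for all $S\in K$.

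Form the Taylor complex of this family of invertible ideals. Its terms are sums of bundles $\cO_X(-D_{m''})$, where $m''$ is a coordinatewise maximum of some of the $m'$. It is a resolution, since locally it is the flat pullback of the Taylor resolution of a monomial ideal. Each $m''$ lies between $0$ and $b$, so it has the form $e_{A'}+e_A$.
\end{proof}

\subsection{Relative Fullness}

\begin{lemma}\label{lem:star}
Let $\tau$ be a chain of nonempty subsets of $B$. The $\cI_\mu$ with $\mu$ adapted to $\tau$ generate on $Z_\tau\subseteq Y_B$, and hence on the open star $U_\tau$.
\end{lemma}

\begin{proof}
Since $Y_B$ is the total space of a line bundle over $\Perm_B$, Theorem \ref{thm:sanchez} gives the case $\tau=\emptyset$.

In general, write $\tau=\{S_1\subsetneq\dots\subsetneq S_k\}$. Put $S_0=\emptyset$, $S_{k+1}=B$ and $B_t=S_t\setminus S_{t-1}$. Then
\[Z_\tau=\Perm_{B_1}\times\dots\times\Perm_{B_k}\times Y_{B_{k+1}} .\]
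The restriction of $\cI_\mu$ to $Z_\tau$ is the external product of the line bundles defined by the functions $T\mapsto z_\mu(S_{t-1}\cup T)-z_\mu(S_{t-1})$ on $2^{B_t}$.

Choose a Schubert datum $\mu_t$ on each $B_t$. Let $\mu$ be their concatenation: its chain consists of the sets $\ov{\mu_1}\cup\dots\cup\ov{\mu_{t-1}}\cup F$ with $F$ in the chain of $\mu_t$, and it has the same differences $r_j-r_{j-1}$. This datum is adapted to $\tau$. At $S_{t-1}\cup T$, the inequalities \eqref{eq:FY} show that the maximum defining $z_\mu$ is attained at a term coming from $\mu_t$, its zeroth term included. So the $t$th function above is $z_{\mu_t}$. Thus all external products of the $\cI_{\mu_t}$ occur as restrictions, and these generate.
\end{proof}

\begin{lemma}\label{lem:delete}
Let $\mu$ be adapted to $\tau$ and let $i\in\ov\mu\setminus\ov\tau$. There is a datum $\mu'$ adapted to $\tau$ such that $\ov{\mu'}\subseteq\ov\mu\setminus i$ and $\cI_{\mu'}\cong\cI_\mu$ over $X\setminus D_i$.
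\end{lemma}

\begin{proof}
In the chain containing $i$, let $i\in F_p\setminus F_{p-1}$. Replace $(F_j,r_j)$ by $(F_j\setminus i,\,r_j-1)$ for all $j\geq p$. This does not change $z_\mu(S)$ when $i\notin S$. If now $r_p=r_{p-1}$, the $p$th term never exceeds the previous one, and we discard it. The result $\mu'$ satisfies \eqref{eq:FY}.

No $S\in\tau$ contains $i$. So if $S\cap\ov\mu$ belongs to this chain, it is some $F_j$ with $j<p$, which is unchanged. Hence $\mu'$ is adapted to $\tau$.
\end{proof}

\section{Construction of Full Strongly Exceptional Collections}

\subsection{Systems of Line Bundles}

\begin{definition}
A \textbf{two-sided system} on $(X,D)$ consists of a finite set $\cF(I,J)\subseteq\operatorname{Pic}X$ for all disjoint $I,J\subseteq V$ with $I\cup J\in\Delta$, subject to two conditions.
\begin{enumerate}
\item[(V)] If $L\in\cF(I,J)$, $L'\in\cF(I',J')$, $A\subseteq J$ and $A'\subseteq I'$, then
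\[H^p\big(X,L'\otimes L^{-1}(-D_{A'}-D_A)\big)=0\qquad\text{for }p>0.\]
\item[(G)] The set $\cF(I,J)$ detects $Z_{I\cup J}$.
\end{enumerate}
A \textbf{left system} is defined in the same way using only the sets $\cF(I,\emptyset)$, and a \textbf{right system} using only the sets $\cF(\emptyset,J)$.

The pair has \textbf{level $2$} if it has a two-sided system, and \textbf{level $1$} if it has a left or right system. It has \textbf{level $0$} if there is a single set $\cF(\emptyset,\emptyset)$ satisfying (V) and (G).
\end{definition}

Each level implies the lower ones. By Lemma \ref{lem:order}, level $0$ gives a full strongly exceptional collection of line bundles.

Inverting all line bundles exchanges left and right systems. This is clear for (V). For (G), Serre duality identifies the dual of $\RHom(L^{-1},C)$ with a shift of $\RHom(L,C^\vee\otimes\omega_X)$, and $C^\vee\otimes\omega_X$ has the same support as $C$.

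\subsection{Projective Bundles}

\begin{proposition}\label{prop:bundle}
A projective bundle step preserves each level.
\end{proposition}

\begin{proof}
Let $p\colon X'\to X$ have fiber $\PP^r$ and hyperplane subbundles $(H_a)_{a\in V_1}$. The faces of the new pair are the sets $\sigma\sqcup\sigma_1$ with $\sigma\in\Delta$, $\sigma_1\subseteq V_1$ and $|\sigma_1|\leq r$. Fix an ample line bundle $\mathcal A$ on $X$, and put $\xi=\cO_{X'}(1)\otimes p^*\mathcal A^N$ with $N\gg0$. Define
\[\cF'(I\sqcup I_1,\,J\sqcup J_1)=\{p^*L\otimes\xi^d:\ L\in\cF(I,J),\ \ |I_1|\leq d\leq r-|J_1|\}.\]
For levels $1$ and $0$ we use only the relevant sets.

A line bundle occurring in (V) has the form
\[\xi^{d'-d}(-H_{A_1'}-H_{A_1})\otimes p^*\big(L'\otimes L^{-1}(-D_{A'}-D_A)\big),\]
with $|A_1'|\leq d'$ and $|A_1|\leq r-d$. Its degree on a fiber is $e=d'-|A_1'|-d-|A_1|\geq-r$. There are three cases.
\begin{itemize}
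\item If $e<0$, all its direct images vanish.
\item If $e\geq0$ and $d'>d$, its derived direct image is $\mathcal A^{N(d'-d)}$ tensored with one of finitely many vector bundles that do not depend on $N$. Serre vanishing applies.
\item If $e\geq0$ and $d'=d$, then $A_1=A_1'=\emptyset$, and (V) on $X$ applies.
\end{itemize}

For (G), let $C$ be supported on the given stratum and orthogonal to the given set. Put $c=|I_1|+|J_1|$. By (G) on $X$, we have $Rp_*(C\otimes\xi^{-d})=0$ for $r-c+1$ consecutive values of $d$. By base change, the derived restriction $C_x$ of $C$ to a fiber is right orthogonal to $\cO(d)$ for these $d$.

The object $C_x$ is supported on a linear subspace $\Lambda\cong\PP^{r-c}$. Projection from a complementary subspace is an affine morphism from a neighborhood of $\Lambda$ onto $\Lambda$. By Beilinson's theorem, our bundles $\cO(d)$ generate on this neighborhood. So every $C_x$ vanishes, and $C=0$.
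\end{proof}

\subsection{Barycentric Blow-ups}

\begin{proposition}\label{prop:blowup}
If $\cF$ is a two-sided system on $(X,D)$, then
\[\cF_K(\emptyset,\tau)=\big\{\pi^*L\otimes\cI_\mu:\ \mu\text{ adapted to }\tau,\ \ L\in\cF(\ov\mu,\ \ov\tau\setminus\ov\mu)\big\}\]
is a right system on $(X_K,E)$. If $\cF$ is only a left system, the set $\cF_K(\emptyset,\emptyset)$ is still defined and satisfies \textup{(V)} and \textup{(G)}. Thus a barycentric blow-up takes level $2$ to level $1$, and level $1$ to level $0$.
\end{proposition}

\begin{proof}
We prove both statements at once; in the second, $\tau$ and $\tau'$ are empty.

Let $\pi^*L\otimes\cI_\mu\in\cF_K(\emptyset,\tau)$, let $\pi^*L'\otimes\cI_\nu\in\cF_K(\emptyset,\tau')$, and let $\gamma\subseteq\tau$. By Proposition \ref{prop:push} and the projection formula, the cohomology in (V) is that of the sheaf $L'\otimes L^{-1}\otimes\pi_*\mathcal G$. This sheaf has a finite left resolution by sums of bundles $L'\otimes L^{-1}(-D_{A'}-D_A)$ with $A'\subseteq\ov\nu$ and $A\subseteq\ov\tau\setminus\ov\mu$. These have no higher cohomology by (V) on $X$, so neither does the sheaf.

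For (G), let $C\in\D(X_K)$ be supported on $\bigcap_{S\in\tau}E_S$ and right orthogonal to $\cF_K(\emptyset,\tau)$. For $\mu$ adapted to $\tau$, put
\[C_\mu=R\pi_*(C\otimes\cI_\mu^{-1}).\]
This object is supported on $Z_{\ov\tau}$. We show that $C_\mu=0$ by induction on $|\ov\mu|$. By Lemma \ref{lem:delete} and the induction hypothesis, $C_\mu$ vanishes outside $D_i$ for each $i\in\ov\mu\setminus\ov\tau$. So it is supported on $Z_{\ov\mu\cup\ov\tau}$. By adjunction it is right orthogonal to $\cF(\ov\mu,\ov\tau\setminus\ov\mu)$. Hence it vanishes by (G) on $X$.

Now take a chart \eqref{eq:local} around a point of $Z_{\ov\tau}$, so that $\ov\tau\subseteq\sigma$. Over $U$, the support of $C$ lies in the open set
\[W=U\times_{\Aff^\sigma}\prod_BU_{\tau\cap2^B}.\]
A choice, on each block $B$, of a datum adapted to $\tau\cap2^B$ is a datum $\mu$ adapted to $\tau$. The morphism $W\to\prod_BU_{\tau\cap2^B}$ is affine, so these $\cI_\mu$ generate on $W$ by Lemma \ref{lem:star}. Since $\RHom_W(\cI_\mu,C)=R\Gamma(U,C_\mu)=0$, the object $C$ vanishes over $U$. Therefore $C=0$.
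\end{proof}

\subsection{Toric Varieties of Bondal Type}

Hanlon, Hicks and Lazarev proved that the $L_\theta^{-1}$ generate the derived category of any smooth projective toric variety \cite[Corollary D]{HHL}. By duality, so do the $L_\theta$.

\begin{proposition}\label{prop:bondal}
A toric variety of Bondal type has level $1$.
\end{proposition}

\begin{proof}
Let $\cF(\emptyset,J)$ be the finite set of classes $L_\theta$ with $\langle\theta,u_j\rangle=0$ for all $j\in J$. Their restrictions are the bundles $L_\theta$ of the toric variety $Z_J$. So they generate on $Z_J$ and on its open star, which gives (G).

For (V), let $L_\theta\in\cF(\emptyset,J)$, let $A\subseteq J$, and let $L'=\cO(\sum a_iD_i)$ be nef. Fix $m\in M$. The piecewise linear function with $g(u_i)=a_i+\langle m-\theta,u_i\rangle$ is convex. Let $\Gamma^-$ be the complex induced on the rays where $g<0$. It is homotopy equivalent to the convex set $\{g<0\}$. The complex $\Gamma_m$ for $L'\otimes L_\theta^{-1}(-D_A)$ is induced on the vertices of $\Gamma^-$ together with the face $A_0=\{i\in A: g(u_i)=0\}$.

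If $\Gamma^-$ is empty, then $\Gamma_m$ is empty or a simplex. Otherwise, let $\emptyset\neq\alpha\subseteq A_0$, and let $\Gamma^-_\alpha$ be the part of the link of $\alpha$ lying in $\Gamma^-$. This is the analogue of $\Gamma^-$ for the convex function induced by $g$ on the quotient fan. It is nonempty, since otherwise $0$ would be a local, hence global, minimum value of $g$. So $\Gamma_\alpha^-$ is contractible. We build $\Gamma_m$ from $\Gamma^-$ by attaching the joins $\alpha*\Gamma_\alpha^-$ along $\partial\alpha*\Gamma^-_\alpha$, in order of increasing $|\alpha|$. All these spaces are contractible, hence so is $\Gamma_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
A point has level $2$, and a toric variety of Bondal type has level $1$. By Propositions \ref{prop:bundle} and \ref{prop:blowup}, the pair $(X,D)$ has level $0$. Apply Lemma \ref{lem:order}.
\end{proof}

\section{Products of Projective Spaces}\label{sec:products}

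\subsection{The Collections and their Invariance}

Let $X=\prod_a\PP^{n_a}$, and let $V_a\subseteq V$ index the hyperplanes marked in the $a$th factor. Put $\mathbf n=(n_a)_a$ and $\deg I=(|I\cap V_a|)_a$. We compare vectors coordinatewise and omit pullbacks from the notation.

\begin{theorem}[Theorem \ref{thmB}]
Let $X'=X_K$ and $X''=(X')_{K'}$. Let $\mu$ and $\lambda$ range over the Schubert data of $K$ and $K'$ respectively; the support $\tau=\ov\lambda$ is then a nested set of $K$. The sets
\begin{align*}
\cE'&=\{\cO(d)\otimes\cI_\mu:\ \deg\ov\mu\leq d\leq\mathbf n\},\\
\cE''&=\{\cO(d)\otimes\cI_\mu\otimes\cI_\lambda^{-1}:\ \mu\text{ adapted to }\tau,\ \ \deg\ov\mu\leq d\leq\mathbf n-\deg(\ov\tau\setminus\ov\mu)\}
\end{align*}
are full strongly exceptional collections on $X'$ and $X''$ with the properties stated in Theorem \ref{thmB}.
\end{theorem}

\begin{proof}
Put $\cF(I,J)=\{\cO(d):\deg I\leq d\leq\mathbf n-\deg J\}$. Every line bundle occurring in (V) has multidegree at least $-\mathbf n$, so it has no higher cohomology. Condition (G) was proved in Proposition \ref{prop:bundle}, and that argument did not use the ample twist. So $\cF$ is a two-sided system.

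Proposition \ref{prop:blowup} gives a right system on $X'$ with $\cF_K(\emptyset,\emptyset)=\cE'$. Inverting it, applying the proposition again, and inverting back gives $\cE''$.

An automorphism of $X$ permutes the extremal rays of the nef cone, and so permutes factors of equal dimension. Invariance is therefore visible from the formulas. The empty datum with $d=0$ gives $\cO_{X'}$.

Finally, consider the direct sum of the Schubert matroids of the chains of $\mu$. Each basis $A\subseteq\ov\mu$ gives an inclusion $\cO(-D_A)\subseteq\cI_\mu$. On each toric chart of \eqref{eq:local}, the greedy algorithm provides a basis with $|A\cap S|=z_\mu(S)$ for all rays $e_S$ of the chart. So $\cO(d)\otimes\cI_\mu$ is a quotient of $\bigoplus_A\cO(d-\deg A)$, which is globally generated when $d\geq\deg\ov\mu$.
\end{proof}

\begin{example}
Take $\PP^2$ with its toric boundary and subdivide barycentrically twice. Let $H$ be the class of a line. Let $E_1,E_2,E_3$ and $G_1,\dots,G_6$ be the total transforms of the exceptional curves of the two rounds. Then $\cE''$ consists of the twelve bundles
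\[\cO,\qquad\cO(G_j),\qquad\cO(H),\qquad\cO(2H-E_i),\qquad\cO(2H).\]
For $\PP^3$, the data $\lambda$ whose supports have $0$, $2$ and $3$ elements contribute $24$, $72$ and $48$ bundles. The total is $4!\cdot3!$, the number of maximal cones.
\end{example}

\subsection{The Cremona Involution}

On $\Perm_n$, the collection $\cE'$ differs from that of \cite{San} and is in general only $S_n$-invariant. The full symmetry can be kept by starting from Sanchez's collection.

\begin{proposition}\label{prop:cremona}
The barycentric subdivision of $\Perm_n$ has an $S_2\times S_n$-invariant full strongly exceptional collection of line bundles that contains the pullbacks of the line bundles of all Schubert matroids.
\end{proposition}

\begin{proof}
Let $B=\{1,\dots,n\}$. For a chain $\tau$ of nonempty proper subsets of $B$, let $\cF(\emptyset,\tau)$ consist of the restrictions to $\Perm_B\subseteq Y_B$ of the $\cI_\mu$ with $\mu$ adapted to $\tau$. We check that this is a right system.

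With $f=z_\nu-z_\mu+\mathbf 1_\gamma$, the weights in (V) are the $m\in\ZZ^B$ with $m(B)=f(B)$. For these, the poset of Lemma \ref{lem:poset} contains neither $\emptyset$ nor $B$, and its order complex is $\Gamma_m$. This gives (V). Condition (G) follows from Lemma \ref{lem:star} applied to $\tau\cup\{B\}$.

The system is clearly $S_n$-invariant. The Cremona involution replaces each $S\in\tau$ by $B\setminus S$. Up to a linear function, it replaces $z_\mu$ by
\[S\longmapsto z_\mu(B\setminus S)-r_l+|S\cap F_l|.\]
This is the function of the datum with sets $F_l\setminus F_j$ and integers $|F_l\setminus F_j|-r_l+r_j$, which is adapted to the complementary chain. So the system is $S_2\times S_n$-invariant. Invert it, apply Proposition \ref{prop:blowup}, and invert back.
\end{proof}

\section{What about a Third Blow-up?}

In this section $\Bbbk=\mathbb C$. We reduce to surfaces and use \cite[Theorems 8.1 and 8.2]{HP11}; see also \cite[\S1]{EXZ} for the formulation of the second part.

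\begin{theorem}[Hille--Perling]\label{thm:HP}
Let $S$ be a smooth complete toric surface.
\begin{enumerate}
\item If $S$ has a full strongly exceptional collection of line bundles, then its Picard rank is at most $14$.
\item Any strongly exceptional collection of $\operatorname{rk}K_0(S)$ line bundles on $S$ is, after reordering, a standard augmentation. In particular it is full.
\end{enumerate}
\end{theorem}

Let $X_{n,k}$ be the $k$th barycentric subdivision of $(\PP^1)^n$. The surface $X_{2,k}$ has $2^{k+2}$ rays, so its Picard rank is at least $30$ for $k\geq3$. The next lemma shows that $X_{2,3}\times(\PP^1)^{n-2}$ proves Theorem \ref{thmC}(1).

\begin{lemma}
Let $Y$ be a smooth projective variety. If $Y\times\PP^1$ has a full strongly exceptional collection of line bundles, then so does $Y$.
\end{lemma}

\begin{proof}
Write the collection as $\bigsqcup_d\cE_d\boxtimes\cO(d)$, ordered by $d$. Let $L\in\cE_d$ and $L'\in\cE_{d'}$. By the K\"unneth formula, $\Ext^{>0}(L,L')=0$ if $d\leq d'$, and $\RHom(L,L')=0$ if $d\geq d'+2$. So there are no higher Ext groups in the union of the $\cE_d$ with $d$ even.

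Let $L\in\cE_d$. Then $L\boxtimes\cO(d+1)$ is right orthogonal to all members of degree at least $d+2$. It therefore lies in the subcategory generated by the members of degree at most $d+1$. Twist by $\cO(-d-1)$ and push forward to $Y$. This kills the members of degree $d$, so $L$ is generated by $\cE_{d+1}$ and the $\cE_e$ with $e<d$. By induction on odd $d$, the even members generate all the $\cE_d$. These generate $\D(Y)$, and Lemma \ref{lem:order} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
For $k\leq2$, use Theorem \ref{thmB}. Let $k\geq3$, and put $X=X_{n,k}$, $S=X_{2,k}$ and $N=2^{k+2}$. We show that no full strongly exceptional collection $\cE$ of line bundles on $X$ is invariant under
\[g=\operatorname{diag}(1,1,-1,\dots,-1).\]
Suppose that $\cE$ is one. In a barycentric subdivision, a cone that is stable under $g$ is fixed pointwise. So the stable cones are those in the plane $\mathbb R^2\times0$, and they form the fan of $S$.

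\emph{Counting fixed members.} The set $\cE$ is a basis of $K_0(X)_\QQ\cong H^*(X,\QQ)$. By the Lefschetz formula, $g$ fixes exactly $\chi(X^g)$ of its members. In the torus orbit of a stable cone, the fixed locus consists of $2^{n-2}$ copies of the corresponding orbit of $S$. Hence $\chi(X^g)=2^{n-2}N$.

Represent a fixed member by a toric divisor $G$. Then $g^*G-G$ is the divisor of a character $m$ with $gm=-m$, that is, $m\in0\oplus\ZZ^{n-2}$. Changing the representative changes $m$ by an arbitrary element of $0\oplus2\ZZ^{n-2}$. So at least $N$ fixed members have the same class in $(\ZZ/2)^{n-2}$. After tensoring $\cE$ with the inverse of one of them, we find $N$ distinct members $\cO(G_1),\dots,\cO(G_N)$ with $g^*G_a=G_a$.

\emph{Passing to the surface.} Let $G_a'$ be the divisor on $S$ given by the coefficients of $G_a$ on the rays in the plane. For $m\in\ZZ^2\oplus0$, the complex $\Gamma_m$ of $G_b-G_a$ is stable under $g$. Its fixed locus is the complex $\Gamma_m'$ of $G_b'-G_a'$.

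By \eqref{eq:coh}, $\Gamma_m$ is empty or rationally acyclic. In the second case the Lefschetz formula gives $\chi(\Gamma'_m)=1$. A subcomplex of a polygon with Euler characteristic $1$ is contractible. Hence there are no higher Ext groups among the $\cO(G_a')$.

These bundles are distinct. Indeed, if two are isomorphic, then after adjusting by a character in $\ZZ^2\oplus0$ we have $G_a'=G_b'$. The complexes $\Gamma_0$ of $\pm(G_b-G_a)$ then have no fixed points, so both are empty. This forces $G_a=G_b$.

We have found a strongly exceptional collection of $N=\operatorname{rk}K_0(S)$ line bundles on $S$. This contradicts Theorem \ref{thm:HP}.
\end{proof}

We have not been able to remove the invariance hypothesis from Theorem \ref{thmC}(2) when $n\geq3$. We also do not know whether the third barycentric subdivision of $\PP^n$ satisfies King's conjecture for any $n\geq3$.

\end{document}
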